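# The orders of nonassociative G-loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** A G-loop is a loop that is isomorphic to every loop isotopic to it. We prove that a nonassociative G-loop of order $n$ exists if and only if $\gcd(n,\varphi(n))>1$ and $n\ne4$. Nonexistence was previously known only for $n\le 4$, for prime orders, and for certain orders $3q$ with $q$ prime. We also prove a dichotomy in all dimensions. If $\gcd(n,\varphi(n))=1$, there is exactly one isotopically transitive Latin hypercube of order $n$ in each dimension, up to isotopy. For every other $n$, the number grows at least exponentially with the dimension.

## 1. Introduction

By a theorem of Albert [1], a loop isotopic to a group is isomorphic to that group. A loop with the same property is called a *G-loop*. The question of which orders admit a G-loop that is not a group goes back to Wilson's work of 1974–75. We answer it in the language of codes.

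Let $m\ge3$, and let $X_1,\dots,X_m$ be sets of size $n$. An *MDS code of length $m$ and order $n$* is a set $M\subseteq X_1\times\dots\times X_m$ in which arbitrary values in any $m-1$ coordinates extend to exactly one codeword. Thus $|M|=n^{m-1}$, and $M$ is a Latin hypercube of dimension $m-1$.

An *isotopy* applies a bijection to each coordinate separately. An *equivalence* may also permute the coordinates. The isotopies from $M$ to itself form the autotopism group $\operatorname{Atp}(M)$. The code is *isotopically transitive* if this group is transitive on $M$. It is *isotopic propelinear* if some subgroup acts regularly on $M$.

A loop $Q$ is a G-loop if and only if its code $\{(x,y,xy):x,y\in Q\}$ is isotopically transitive [7, Theorem 1].

### Previous results

* **Existence.** Nonassociative G-loops exist for every even order $n\ge6$ and every order divisible by the square of an odd prime (Wilson [15], Goodaire and Robinson [4]). Conjugacy closed loops, which form a special class of G-loops, also give examples of order $pq$ for primes $p\mid q-1$; see [4, 9].
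* **Nonexistence.** Wilson [14] proved that G-loops of prime order are cyclic groups. Kunen [8] proved the same for order $3q$, where $q>3$ is prime and $3\nmid q-1$. For general order $pq$ with $p<q$ and $p\nmid q-1$, he proved it for conjugacy closed loops [9]. To my knowledge, all other composite orders with $\gcd(n,\varphi(n))=1$ were open. The first are $35,65,77,85,91,95$.
* **Arbitrary length.** Krotov and Potapov [7] classified the isotopically transitive MDS codes of orders 4 and 5. They constructed $e^{\Omega(\sqrt m)}$ inequivalent isotopic propelinear codes for each even $n\ge4$, and $e^{\Omega(m^2)}$ for each $n$ that is not squarefree.

### Results

**Theorem A.** *A nonassociative G-loop of order $n$ exists if and only if $\gcd(n,\varphi(n))>1$ and $n\neq4$. If $\gcd(n,\varphi(n))=1$, the only G-loop of order $n$ is $\mathbb Z_n$.*

The new part is nonexistence, for all remaining orders. It is the case $m=3$ of part (i) of the next theorem.

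**Theorem B.**

(i) *If $\gcd(n,\varphi(n))=1$, every isotopically transitive MDS code of order $n$ and length $m\ge3$ is isotopic to the zero-sum code $\{x\in\mathbb Z_n^m:\sum x_i=0\}$.*

(ii) *If $\gcd(n,\varphi(n))>1$, then for all large $m$ there are at least $2.95^m$ inequivalent isotopic propelinear MDS codes of order $n$ and length $m$.*

Part (ii) is new for squarefree $n$. For even squarefree $n$ it improves the bound $e^{\Omega(\sqrt m)}$, and odd squarefree $n$ are not covered by the bounds of [7]. Part (i) rests on a structure theorem.

**Theorem C.** *An isotopically transitive MDS code of odd squarefree order has a solvable autotopism group. Moreover, a G-loop of order $p_1\cdots p_k$, where $p_1>\dots>p_k$ are odd primes, has a normal subloop of order $p_1\cdots p_j$ for every $j\le k$.*

### Method

Theorem B(ii) draws on an idea of Borges, Mogilnykh, Rifà and Solov'eva [2]. To count propelinear perfect codes, they upgraded isotopic transitivity to isotopic propelinearity. They chose the symmetries of Potapov's MDS codes [12], which are composed from two group operations on one alphabet, so that the chosen symmetries form a regular group.

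The two parts of Theorem B are proved as follows.

* For Theorem B(i), we start from an *unknown* code. We pass to Hall subgroups of its symmetries, and their orbits give coordinates on the code. In particular, the code is isotopic propelinear. A hypothesis on the order is needed: Keita and Shapiro [6] give an isotopically transitive Latin square of order 9 that is not isotopic propelinear.
* For Theorem B(ii), we compose two group operations along an arbitrary rooted forest and construct a regular group for the composition.

Theorems A, B(i) and C depend on the classification of finite simple groups, through a theorem of Li and Seress and the solvability of outer automorphism groups of simple groups. We also use the odd order theorem and Hall's theorems on solvable groups.

## 2. An obstruction in almost simple groups

We need the following consequence of the classification of primitive groups of squarefree degree.

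**Theorem 1 (Li and Seress [10, Theorem 1 and Tables 1–4]).** *Let $P$ be a primitive permutation group of odd squarefree degree $d>1$. Either $d$ is prime and $P\le \mathrm{AGL}_1(d)$, or $P$ is almost simple. In the second case, let $T$ be the socle of $P$ and $U$ a point stabilizer in $T$. Then one of the following holds.*

(a) *$T\cong A_c$ with $c\ge7$.*

(b) *$T\cong\mathrm{PSL}_2(r)$ with $r\ge5$ odd. This includes $A_5$ and $A_6$.*

(c) *$T$ is a group of Lie type not covered by (a) or (b), and $U$ is a parabolic subgroup.*

(d) *$(T;d)$ is one of $(M_{11};11,55,165)$, $(M_{22};77,231)$, $(M_{23};23,253,1771)$, $(M_{24};759,1771,3795)$, $(J_1;1045,1463)$.*

Call a subgroup $U$ of a nonabelian simple group $T$ *admissible* if it arises in this way. Then $U$ is proper and contains a Sylow 2-subgroup of $T$. Also $N_T(U)=U$. Indeed, the point stabilizer in $P$ is maximal and normalizes $U$, and $U$ is not normal in $P$, so that stabilizer equals $N_P(U)$.

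**Proposition 2.** *Let $T$ be nonabelian simple and $T\le L\le\operatorname{Aut}(T)$. There are no $L$-conjugacy classes $\mathcal U_1,\mathcal U_2,\mathcal U_3$ of admissible subgroups of $T$ such that $L$ is transitive on $\mathcal U_i\times\mathcal U_j$ for all $i\ne j$.*

*Proof.* Suppose there are. Choose $U_i\in\mathcal U_i$ and put $d_i=|T:U_i|$. The class $\mathcal U_i$ is a union of $T$-classes of size $d_i$. Transitivity therefore gives
$$d_id_j\ \text{ divides }\ |\operatorname{Aut}(T)|\qquad(i\ne j).\tag{1}$$
We treat the four cases of Theorem 1.

**Case (a).** Here $L$ is $A_c$ or $S_c$. Put $Y_i=N_L(U_i)$, so that $Y_i\cap A_c=U_i$. Transitivity on $\mathcal U_i\times\mathcal U_j$ says that the permutation characters $1_{Y_i}^L$ and $1_{Y_j}^L$ have no common nontrivial constituent.

Let $\theta_k$ be the permutation character of $L$ on $k$-subsets of $\{1,\dots,c\}$. The characters $\theta_1-1$ and $\theta_2-\theta_1$ are irreducible. If $Y_i$ is intransitive, the first occurs in $1_{Y_i}^L$. If $Y_i$ is transitive and imprimitive, it has at least two orbits on 2-subsets, so the second occurs. Hence at most one $Y_i$ is intransitive, and at most one is transitive and imprimitive. In particular, some $Y_i$ is primitive.

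This $Y_i$ contains a Sylow 2-subgroup of $A_c$. It therefore contains a Klein four-group that is transitive on four points and fixes the rest. By Marggraf's theorem [13, Theorem 13.5], a primitive group of degree $c>8$ with such a subgroup contains $A_c$. Thus $c\in\{7,8\}$.

For $c=7$, every transitive group is primitive. For $c=8$, every $Y_i$ is transitive, because a Sylow 2-subgroup of $A_8$ is transitive. In both cases two of the $Y_i$ are primitive.

A primitive group of degree 7 or 8 that does not contain $A_c$ lies in $\mathrm{AGL}_1(7)$, $\mathrm{PSL}_3(2)$, $\mathrm{PGL}_2(7)$ or $\mathrm{AGL}_3(2)$. Its order is therefore prime to 5. So 5 divides two of the $d_i$. This contradicts (1), since $25\nmid c!$.

**Case (b).** Write $r=p^f$ with $p$ prime. By Dickson's theorem [5, II.8.27], a proper subgroup of $T$ of order divisible by $p$ is one of the following:

* a subgroup of a Borel subgroup;
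* $\mathrm{PSL}_2(r_0)$ or $\mathrm{PGL}_2(r_0)$, for a proper subfield $\mathbb F_{r_0}$;
* $A_5$, with $p=3$.

A Borel subgroup has even index $r+1$, so it contains no $U_i$.

If $f=1$, it follows that $p\nmid|U_i|$. Then $p$ divides every $d_i$. This contradicts (1), since $p^2\nmid|\mathrm{PGL}_2(p)|$.

If $f\ge2$, then $p^{f-1}$ divides $|U_i|$, because $d_i$ is squarefree. By the list, the $p$-part of $|U_i|$ is at most $p^{f/2}$. So $f=2$. The subgroup $A_5$ of $\mathrm{PSL}_2(9)$ has even index, so $U_i$ is $\mathrm{PSL}_2(p)$ or $\mathrm{PGL}_2(p)$. Hence $s=(p^2+1)/2$ divides every $d_i$. But $|\operatorname{Aut}(T)|=4p^2(p^2-1)s$, and $s>1$ is prime to $4p^2(p^2-1)$. This contradicts (1).

**Case (c).** Let $p$ be the defining characteristic. Choose $U_1$ and $U_2$ to contain a common Borel subgroup $B=N_T(S)$, where $S$ is a Sylow $p$-subgroup of $T$.

Let $t\in T$. By transitivity on $\mathcal U_1\times\mathcal U_2$, the group $U_1\cap tU_2t^{-1}$ contains a Sylow $p$-subgroup $S'$ of $T$. Write $S'=uSu^{-1}$ and $t^{-1}S't=vSv^{-1}$ with $u\in U_1$ and $v\in U_2$. Then $u^{-1}tv\in B$. Hence $T=U_1U_2$.

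By the Bruhat decomposition, the Weyl group $W$ is then a product $W_1W_2$ of two proper standard parabolic subgroups. In the reflection representation of $W$, which is irreducible and nontrivial, choose nonzero vectors $a$ and $b$ fixed by $W_1$ and $W_2$ respectively. Then $\langle a,wb\rangle=\langle a,b\rangle$ for all $w\in W$. Since $\sum_w wb=0$, this common value is zero. But the vectors $wb$ span the space, so $a=0$, a contradiction.

**Case (d).** Take $\ell=23$ if $T=M_{23}$, and $\ell=11$ otherwise. Then $\ell$ divides every $d_i$, while $\ell^2\nmid|\operatorname{Aut}(T)|$. This contradicts (1). ∎

## 3. The autotopism group is solvable

**Lemma 3.** *Let $M$ be an MDS code of order $n$ and length $m$. The kernel of the action of $\operatorname{Atp}(M)$ on $X_i$ has order dividing $n^{m-1}$.*

*Proof.* It suffices to show that the kernel acts freely on $M$. Suppose that $g$ acts trivially on $X_i$ and fixes a codeword $c$. Let $j\ne i$ and $y\in X_j$. There is a codeword $c'$ with $c'_j=y$ that agrees with $c$ outside $\{i,j\}$. The codewords $gc'$ and $c'$ agree outside coordinate $j$, so they are equal. Thus $gy=y$, and $g=1$. ∎

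**Proposition 4.** *If $M$ is isotopically transitive of odd squarefree order $n$, then $G=\operatorname{Atp}(M)$ is solvable.*

*Proof.* Since $m\ge3$, the group $G$ is transitive on $X_i\times X_j$ for all $i\ne j$. By Lemma 3 and the odd order theorem, its kernel on each $X_i$ is solvable.

Suppose that $G$ is not solvable. Let $E$ be minimal among its nonsolvable normal subgroups, and let $R$ be the solvable radical of $E$. Then $E$ is perfect, and $E/R$ is a nonabelian chief factor of $G$. So $E/R$ is a direct product of $k$ nonabelian simple groups, which $G$ permutes transitively.

Let $\mathcal K$ be the set of normal subgroups of $E$ with nonabelian simple quotient. Each contains $R$. Hence $|\mathcal K|=k$, and $G$ is transitive on $\mathcal K$ by conjugation.

*Step 1: each coordinate gives a primitive action.* Fix $i$. Take an unrefinable chain of $G$-invariant partitions of $X_i$, running from the partition into singletons to the partition with one part. The group $E$ acts nontrivially on the first, since $E$ is not solvable. It acts trivially on the last. So there are consecutive partitions $\Omega_i$ and $\mathcal B_i$, with $\Omega_i$ the finer, such that $E$ acts nontrivially on $\Omega_i$ and trivially on $\mathcal B_i$.

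Regard each $\Delta\in\mathcal B_i$ as the set of parts of $\Omega_i$ that it contains. The stabilizer of $\Delta$ in $G$ induces a primitive group $P$ on $\Delta$, of degree dividing $n$. The group $E^\Delta$ induced by $E$ is perfect and normal in $P$. It is nontrivial for some $\Delta$, and hence for all $\Delta$, since $G$ is transitive on $\mathcal B_i$.

By Theorem 1, $P$ is almost simple. Its quotient by its socle is solvable, so $E^\Delta$ equals the socle. In particular, the kernel of $E$ on $\Delta$ belongs to $\mathcal K$.

*Step 2: $k=1$.* Send $x\in X_i$ to the kernel of $E$ on the member of $\mathcal B_i$ containing $x$. This is a $G$-equivariant map $X_i\to\mathcal K$, so it is onto. As $G$ is transitive on $X_1\times X_2$, it is transitive on $\mathcal K\times\mathcal K$. The diagonal is invariant, so $k=1$.

*Step 3: the contradiction.* Now $T=E/R$ is simple, and all the kernels in Step 1 equal $R$. Let $L$ be the image of $G$ in $\operatorname{Aut}(T)$ under conjugation. It contains $T$.

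For $x\in X_i$, let $\omega\in\Omega_i$ be the part containing $x$, and put $U_i(x)=E_\omega/R$, where $E_\omega$ is the stabilizer of that part. By Step 1 this is an admissible subgroup of $T$. The map $x\mapsto U_i(x)$ is equivariant, so its image is an $L$-class $\mathcal U_i$. Transitivity on $X_i\times X_j$ gives transitivity on $\mathcal U_i\times\mathcal U_j$. The first three coordinates now contradict Proposition 2. ∎

## 4. Coordinates from Hall subgroups

In this section $n$ is squarefree and $\pi$ is its set of prime divisors. For $\sigma\subseteq\pi$, write $a_\sigma$ for the $\sigma$-part of an integer $a$. Call $\sigma$ *closed* if
$$p\in\sigma,\quad q\in\pi,\quad p\mid q-1\qquad\Longrightarrow\qquad q\in\sigma .$$

We use the following observation. If a group $G$ is transitive on a set $Z$ and $H$ is a Hall $\sigma$-subgroup of $G$, then
$$|Z|_\sigma\ \text{ divides }\ |Hz|\quad\text{for every }z\in Z.\tag{2}$$
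Indeed, $|Hz|=|G|_\sigma/|H\cap G_z|$, and $|H\cap G_z|$ divides $|G_z|_\sigma$.

**Lemma 5.** *Let a solvable group $G$ act transitively on a set $X$ of size $n$. Let $\sigma$ be closed, and let $H$ be a Hall $\sigma$-subgroup of $G$. Then every $H$-orbit on $X$ has size $n_\sigma$.*

*Proof.* By (2), it suffices to bound the orbit sizes from above.

A solvable primitive group of squarefree degree has prime degree $q$ and lies in $\mathrm{AGL}_1(q)$. Embed the group induced by $G$ in the iterated wreath product of its primitive components. This identifies $X$ with $\mathbb F_{q_1}\times\dots\times\mathbb F_{q_k}$, where $n=q_1\cdots q_k$, so that $G$ induces a subgroup of the group $\Gamma$ of all maps
$$x_j\longmapsto a_j(x_1,\dots,x_{j-1})\,x_j+b_j(x_1,\dots,x_{j-1})\qquad(1\le j\le k).$$
Here $a_j$ and $b_j$ are arbitrary functions, with $a_j$ nowhere zero. The group $\Gamma$ is solvable, of order $\prod_j\bigl(q_j(q_j-1)\bigr)^{q_1\cdots q_{j-1}}$.

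Let $\Gamma_\sigma$ consist of the maps in which every $a_j$ takes values in the Hall $\sigma$-subgroup of $\mathbb F_{q_j}^\times$, and $b_j=0$ whenever $q_j\notin\sigma$. This is a subgroup of order $|\Gamma|_\sigma$.

If $q_j\notin\sigma$, closedness forces $a_j=1$, so $\Gamma_\sigma$ does not change $x_j$. Its orbits therefore have size at most $n_\sigma$. By Hall's theorem, the image of $H$ is conjugate in $\Gamma$ to a subgroup of $\Gamma_\sigma$. ∎

**Lemma 6.** *Let $M$ be an MDS code of order $n$, and let $G\le\operatorname{Atp}(M)$ be solvable and transitive on $M$. Let $\sigma$ be closed, and let $H$ be a Hall $\sigma$-subgroup of $G$.*

(a) *For each $c\in M$, the orbit $Hc$ is an MDS code of order $n_\sigma$ on the alphabets $Hc_1,\dots,Hc_m$.*

(b) *The image of $M$ in $\prod_i(X_i/H)$ is an MDS code of order $n/n_\sigma$, where $X_i/H$ denotes the set of $H$-orbits.*

*Proof.* (a) Each $Hc_i$ has size $n_\sigma$, by Lemma 5. By (2), $|Hc|\ge n_\sigma^{m-1}$. For each $j$, the projection $Hc\to\prod_{i\ne j}Hc_i$ is injective, so it is bijective.

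(b) Prescribe $H$-orbits in $m-1$ coordinates. Some codeword $c$ has its entries in those orbits. By (a), any other such codeword agrees in those coordinates with a word of $Hc$, and so belongs to $Hc$. The orbit in the remaining coordinate is therefore determined. ∎

**Proof of Theorem C.** The first statement is Proposition 4.

For the second, let $Q$ be the loop and $e$ its identity. The set $\sigma=\{p_1,\dots,p_j\}$ is closed. Apply Lemma 6(b) to the code of $Q$. The $H$-orbits give three partitions of $Q$, such that the classes of any two of $x,y,xy$ determine the class of the third.

The codewords $(x,e,x)$ and $(e,x,x)$ show that the three partitions coincide. They therefore form a congruence of $Q$, and the class of $e$ is a normal subloop of order $n_\sigma$. ∎

**Proof of Theorem B(i).** The cases $n\le2$ are immediate. If $n>2$ and $\gcd(n,\varphi(n))=1$, then $n$ is odd and squarefree, and *every* subset of $\pi$ is closed.

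By Proposition 4, $\operatorname{Atp}(M)$ is solvable. Let $G$ be a Hall $\pi$-subgroup of it. By (2), $G$ is transitive on $M$. Fix a codeword $c$.

*One prime at a time.* Let $p\in\pi$. Let $P$ be a Sylow $p$-subgroup of $G$, and let $H_p$ be a Hall $(\pi\setminus\{p\})$-subgroup of $G$. Then $G=H_pP$.

By Lemma 5, each set $Pc_i$ has $p$ points, so $P$ induces a regular cyclic group on it. Label $Pc_i$ by $\mathbb Z_p$ so that $c_i$ has label $0$ and $P$ acts by translations. Then $Pc$ is a subgroup of $\mathbb Z_p^m$. By Lemma 6(a) it is an MDS code, so it is a hyperplane whose equation has no zero coefficient. After rescaling the labels in each coordinate, $Pc$ is the zero-sum code.

Since $X_i=H_pPc_i$, every $H_p$-orbit on $X_i$ meets $Pc_i$. There are exactly $p$ such orbits, by Lemma 5, so each meets $Pc_i$ once. The labelling thus extends uniquely to a map
$$\lambda_{p,i}:X_i\to\mathbb Z_p$$
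whose fibres are the $H_p$-orbits.

By Lemma 6(b), the image of $M$ under these maps has $p^{m-1}$ elements. It contains the zero-sum code, so it equals that code. Hence
$$\sum_{i=1}^m\lambda_{p,i}(x_i)=0\qquad\text{for all }x\in M.\tag{3}$$

*Combining the primes.* Put
$$\lambda_i=(\lambda_{p,i})_{p\in\pi}:X_i\longrightarrow\prod_{p\in\pi}\mathbb Z_p\cong\mathbb Z_n .$$
We claim that $\lambda_i$ is onto. For each $p$, prescribe a fibre $H_pg_pc_i$ of $\lambda_{p,i}$, where $g_p\in G$. The indices $|G:H_p|$ are pairwise coprime, so $\bigcap_pH_p$ has index $\prod_p|G:H_p|$. The map $g\mapsto(H_pg)_p$ is therefore onto the product of the coset spaces. Choose $g\in\bigcap_pH_pg_p$. Then $gc_i$ lies in all the prescribed fibres, which proves the claim.

Since $|X_i|=n$, each $\lambda_i$ is a bijection. By (3), the isotopy $(\lambda_1,\dots,\lambda_m)$ maps $M$ into the zero-sum code over $\mathbb Z_n$. The two codes have the same size, so it maps $M$ onto that code. ∎

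## 5. Regular groups from compositions along forests

Let $n=pqs$, where $p$ and $q$ are primes with $p\mid q-1$, and $s\ge1$. Fix $\zeta\in\mathbb F_q^\times$ of order $p$. The alphabet $\mathbb Z_p\times\mathbb F_q\times\mathbb Z_s$ carries two group operations: componentwise addition $\oplus$, and the nonabelian operation
$$(x,u,w)*(y,v,z)=(x+y,\ u+\zeta^xv,\ w+z).$$

Let $F$ be a rooted forest on $\{1,\dots,m\}$ in which $m$ is an isolated vertex. Write $j\prec i$ if $j$ is a proper ancestor of $i$. For $x\in\mathbb Z_p^m$ put
$$\chi_i(x)=\zeta^{\sum_{j\prec i}x_j}.$$
Let $f$ be either the zero function or a homomorphism $\mathbb Z_p^m\to\langle\zeta\rangle$. Define $M(F,f)$ to be the set of words $\bigl((x_i,u_i,w_i)\bigr)_{i=1}^m$ with
$$\sum_i x_i=0,\qquad\sum_i\chi_i(x)u_i=f(x),\qquad\sum_i w_i=0.\tag{4}$$
A missing coordinate is recovered uniquely by solving these equations in order. So $M(F,f)$ is an MDS code.

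For $f=0$, this code is a composition of $*$ and $\oplus$, like the codes in [2, 12] but of arbitrary depth. To a tree with root $i$ assign the term $z_i*(t_1\oplus\dots\oplus t_k)$, where $z_i$ is the $i$th symbol and $t_1,\dots,t_k$ are the terms of the subtrees at the children of $i$. Then (4) says that the terms of the trees of $F$ have $\oplus$-sum zero.

**Proposition 7.** *The code $M(F,f)$ is isotopic propelinear.*

*Proof.* Put $\chi=f$ if $f\ne0$, and $\chi=1$ otherwise. For $k\in\mathbb Z_p^m$ with $\sum k_i=0$, put $c_i(k)=\chi(k)/\chi_i(k)$ and define
$$\kappa_k:(x_i,u_i,w_i)\longmapsto(x_i+k_i,\ c_i(k)u_i,\ w_i).$$
This isotopy multiplies both sides of the middle equation of (4) by $\chi(k)$. The $\kappa_k$ therefore form a group $K$ of $p^{m-1}$ autotopisms.

For $i<m$, define an isotopy $\nu_i$ as follows.

* If $i$ has parent $j$, add $1$ to $u_i$ and subtract $\zeta^{x_j}$ from $u_j$.
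* If $i$ is a root, add $1$ to $u_i$ and subtract $1$ from $u_m$.

These are autotopisms, because $\chi_i=\chi_j\zeta^{x_j}$ in the first case and $\chi_i=\chi_m=1$ in the second. They commute and have order $q$. Let $V$ be the group they generate.

Starting from any codeword and treating children before their parents, we can use $V$ to give $u_1,\dots,u_{m-1}$ arbitrary values. So $V$ is transitive on the codewords with given $x$ and $w$, and $|V|=q^{m-1}$.

We have $c_j(k)\zeta^{-k_j}=c_i(k)$ when $j$ is the parent of $i$, and $c_m(k)=c_i(k)$ when $i$ is a root. It follows that
$$\kappa_k\nu_i\kappa_k^{-1}=\nu_i^{\,c_i(k)}.$$
Thus $VK$ is a group of order $(pq)^{m-1}$. Its direct product with the group of zero-sum translations of $w$ has order $n^{m-1}$ and is transitive on the code. It is therefore regular. ∎

**Proof of Theorem B(ii).** If $n$ is not squarefree, the bound $e^{\Omega(m^2)}$ of [7] applies. Otherwise $\gcd(n,\varphi(n))>1$ gives a factorization $n=pqs$ as above. We count the codes $M(F,0)$ up to equivalence, using an invariant modelled on the two-graph of a tree [3].

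Given three coordinates, the codewords that vanish in all other coordinates form an MDS code of length 3. Call the triple *abelian* if this code is isotopic to the zero-sum code of an abelian group. Let $i,j<m$ be distinct.

* If $i$ and $j$ are incomparable in $F$, the triple $\{i,j,m\}$ gives the zero-sum code of $\oplus$. It is abelian.
* If $i\prec j$, the middle equation of (4) becomes $u_i+\zeta^{x_i}u_j+u_m=0$. After negating coordinate $m$, we obtain the code of the nonabelian group operation $*$. By Albert's theorem, the triple is not abelian.

For each coordinate $l$, let $\Gamma_l(F)$ be the graph on the other coordinates in which $ij$ is an edge when $\{i,j,l\}$ is not abelian. We have shown that $\Gamma_m(F)$ is the comparability graph of $F-m$.

A rooted forest is determined up to isomorphism by its comparability graph. Indeed, the components of the graph correspond to the trees. In each component the root is adjacent to all other vertices, and any two vertices with this property are exchanged by a graph automorphism. Delete one such vertex and apply induction.

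Now suppose that $M(F',0)$ is equivalent to $M(F,0)$. By Proposition 7, the equivalence can be chosen to fix the zero word. Its coordinate permutation then preserves abelian triples, so $\Gamma_m(F')\cong\Gamma_l(F)$ for some $l$. Each equivalence class of codes therefore arises from at most $m$ isomorphism types of $F'-m$.

The number of rooted forests on $m-1$ unlabelled vertices equals the number $r_m$ of rooted trees on $m$ unlabelled vertices. We obtain at least $r_m/m$ inequivalent codes. By Otter's theorem [11], $r_m^{1/m}\to2.9557\ldots$, which proves the bound. ∎

## 6. Proof of Theorem A

Suppose that $\gcd(n,\varphi(n))=1$. By Theorem B(i), a G-loop of order $n$ is isotopic to $\mathbb Z_n$. By Albert's theorem, it is isomorphic to $\mathbb Z_n$. Also, every loop of order 4 is a group.

Now suppose that $\gcd(n,\varphi(n))>1$ and $n\ne4$. If $n$ is even or divisible by the square of an odd prime, a nonassociative G-loop of order $n$ exists by [4, 15].

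Otherwise $n=pqs$ with $p\mid q-1$, and Proposition 7 supplies an example. With $\zeta$ as in Section 5, define a loop $Q$ on $\mathbb Z_p\times\mathbb F_q$, with identity $(0,0)$, by
$$(x,u)(y,v)=\bigl(x+y,\ u+\zeta^xv+(\zeta^x-1)(\zeta^y-1)\bigr).$$
Denote the product by $(z,t)$, and apply the isotopy
$$(x_1,u_1)=(x,\ u-\zeta^x+1),\qquad(x_2,u_2)=(y,v),\qquad(x_3,u_3)=(-z,\ \zeta^z-t).$$
The code of $Q$ becomes
$$x_1+x_2+x_3=0,\qquad u_1+\zeta^{x_1}u_2+u_3=\zeta^{x_2}.$$
So the code of $Q\times\mathbb Z_s$ is isotopic to $M(F,f)$, where $m=3$, the only relation in $F$ is $1\prec2$, and $f(x)=\zeta^{x_2}$. By Proposition 7, $Q\times\mathbb Z_s$ is a G-loop of order $n$.

It is not associative: for $g=(1,0)\in Q$, the second components of $g(gg)$ and $(gg)g$ differ by $(\zeta-1)^3\ne0$. ∎

## References

1. A. A. Albert, Quasigroups I, *Trans. Amer. Math. Soc.* 54 (1943), 507–519.
2. J. Borges, I. Yu. Mogilnykh, J. Rifà and F. I. Solov'eva, On the number of nonequivalent propelinear extended perfect codes, *Electron. J. Combin.* 20(2) (2013), P37.
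3. P. J. Cameron, Two-graphs and trees, *Discrete Math.* 127 (1994), 63–74.
4. E. G. Goodaire and D. A. Robinson, A class of loops which are isomorphic to all loop isotopes, *Canad. J. Math.* 34 (1982), 662–672.
5. B. Huppert, *Endliche Gruppen I*, Springer, 1967.
6. A. Keita and I. Shapiro, Transitive sets of mutually orthogonal Latin squares, arXiv:2601.22205 (2026).
7. D. S. Krotov and V. N. Potapov, Constructions of transitive latin hypercubes, *European J. Combin.* 54 (2016), 51–64; arXiv:1303.0004.
8. K. Kunen, G-loops and permutation groups, *J. Algebra* 220 (1999), 694–708.
9. K. Kunen, The structure of conjugacy closed loops, *Trans. Amer. Math. Soc.* 352 (2000), 2889–2911.
10. C. H. Li and Á. Seress, The primitive permutation groups of squarefree degree, *Bull. London Math. Soc.* 35 (2003), 635–644.
11. R. Otter, The number of trees, *Ann. of Math.* 49 (1948), 583–599.
12. V. N. Potapov, A lower bound for the number of transitive perfect codes, *J. Appl. Ind. Math.* 1 (2007), 373–379.
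13. H. Wielandt, *Finite Permutation Groups*, Academic Press, 1964.
14. R. L. Wilson, Jr., Isotopy-isomorphy loops of prime order, *J. Algebra* 31 (1974), 117–119.
15. R. L. Wilson, Jr., Quasidirect products of quasigroups, *Comm. Algebra* 3 (1975), 835–850.
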